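\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{ex}{Example}

\title[The nuclear dimension of the Toeplitz algebra]{An elementary proof that the Toeplitz algebra has nuclear dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brake and Winter that the Toeplitz algebra has nuclear dimension one. In place of Lin's theorem on almost normal matrices we use a finite rank projection, supplied by the spectral theorem, which almost commutes with one of the two colours.
\end{abstract}

\maketitle

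The nuclear dimension of Winter and Zacharias \cite{WZ} measures how many order zero maps, or \emph{colours}, it takes to approximate a C$^*$-algebra through finite-dimensional ones. A first test of its behaviour under extensions is the Toeplitz algebra $\T$. This algebra is generated by the unilateral shift $S$ on $H=\ell^2(\N)$, contains the compact operators $\K$, and fits into the exact sequence
\[
0 \longrightarrow \K \longrightarrow \T \stackrel{\pi}{\longrightarrow} C(S^1) \longrightarrow 0,
\]
where $\pi(S)$ is the identity function; see \cite[Section~V.1]{Dav}. Spending two colours on the circle and one on the ideal bounds the nuclear dimension of $\T$ by two \cite[Proposition~2.9 and Example~6.3]{WZ}. Brake and Winter showed in \cite{BW} that a colour can be saved, so that the value is one.

Their proof cuts $\T$ into an inner, a transitional and an outer part. The inner part shares one colour with the outer part. The transitional part is merged with the other colour, by means of Lin's theorem on almost normal matrices \cite{Lin}, and the resulting maps are lifted from a sequence algebra using projectivity of cones. The theorem has since been recovered from two more general results, which keep this three-part scheme. Gardner and Tikuisis \cite{GT} treat extensions of $C(X)$ by $\K$, using Brown--Douglas--Fillmore theory and a uniqueness theorem of Lin. Evington, Faurot and Schafhauser \cite{EFS} treat a large class of full extensions, using Szab\'o's $KK$-uniqueness theorem.

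The proof below has no transitional part, and its deepest ingredient is the spectral theorem for a positive operator. It is known that ideal and quotient can share their colours when the ideal has a quasicentral approximate unit of \emph{projections}; this goes back to Kirchberg and Winter \cite[Section~6]{KW}, see also \cite[Proposition~6.3]{RST}. For $\T$ such projections are ruled out by the Fredholm index of $S$. However, only one colour has to be shared, so only one colour has to almost commute with the projection. A single colour is a finite family of orthogonal positive operators, and for such a family there is no obstruction. We therefore start from the three-coloured approximation of \cite{WZ}, add its entire finite rank term to one of the two other terms, and only then cut this sum by a large finite rank projection $p$. What lies under $p$ factorises through the matrix algebra $p\K p$, and what lies under $1-p$ still needs just one colour. Merging a finite rank term with a colour of the circle is the idea of \cite{BW}; our contribution is to do it with this projection.\\

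We begin with the definition of nuclear dimension. An example then sets up the usual two colours on the circle and lifts them to $\T$. The projection $p$ is constructed in a lemma, after which we prove the theorem.\\

We write c.p.c.\ for completely positive and contractive. Such a map has \emph{order zero} if it preserves orthogonality of positive elements. In particular, the c.p.c.\ order zero maps on $\C^k$ are exactly the maps $z\mapsto\sum_j z_ja_j$ with $a_1,\dots,a_k$ pairwise orthogonal positive contractions.

\begin{dfn}[{\cite[Definition~2.1]{WZ}}]
A C$^*$-algebra $A$ has nuclear dimension at most $d$ if, for every finite set $\mathcal{F}\subset A$ and every $\epsilon>0$, there are finite-dimensional C$^*$-algebras $F^{(l)}$, c.p.c.\ maps $\Psi^{(l)}\colon A\to F^{(l)}$ and c.p.c.\ order zero maps $\Phi^{(l)}\colon F^{(l)}\to A$, for $l=0,\dots,d$, such that
\[
\textstyle
\big\|x-\sum_{l=0}^d\Phi^{(l)}\Psi^{(l)}(x)\big\|<\epsilon \quad\text{for all } x\in\mathcal{F}.
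\]
\end{dfn}

\begin{ex}
Let $k\ge2$. For $j=1,\dots,k$ and $l=0,1$, let $U_j^{(l)}\subset S^1$ be the open arc of length $2\pi/k$ centred at $\lambda_j^{(l)}:=e^{\pi i(2j+l)/k}$. These arcs cover the circle, and distinct arcs with the same $l$ are disjoint. Choose a partition of unity $(e_j^{(l)})_{j,l}$ such that the closed support of $e_j^{(l)}$ lies in $U_j^{(l)}$.

To lift it, write $T_f\in\T$ for the Toeplitz operator with symbol $f\in C(S^1)$; the map $f\mapsto T_f$ is unital and positive, and $\pi(T_f)=f$. For each $l$, pick a real function $g^{(l)}\in C(S^1)$ which, for every $j$, equals $j$ on the support of $e_j^{(l)}$. With $t_j(r):=\max\{0,1-2|r-j|\}$, put
\[
a_j^{(l)}:=t_j\big(T_{g^{(l)}}\big)\;T_{e_j^{(l)}}\;t_j\big(T_{g^{(l)}}\big)\in\T.
\]
This is a positive contraction with $\pi(a_j^{(l)})=(t_j\circ g^{(l)})^2\,e_j^{(l)}=e_j^{(l)}$. For fixed $l$ the $a_j^{(l)}$ are pairwise orthogonal, because the functions $t_j$ are. So we have $^*$-homomorphisms $\psi^{(l)}\colon\T\to\C^k$ and c.p.c.\ order zero maps $\phi^{(l)}\colon\C^k\to\T$ given by
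\[
\textstyle
\psi^{(l)}(x):=\big(\pi(x)(\lambda_j^{(l)})\big)_{j=1}^k,
\qquad
\phi^{(l)}(z):=\sum_{j=1}^k z_j\,a_j^{(l)}.
\]
For $x\in\T$ we abbreviate $x^{(l)}:=\phi^{(l)}\psi^{(l)}(x)$. Since $f:=\pi(x)$ is uniformly continuous,
\begin{equation}
\label{circle}
\textstyle
\big\|\pi\big(x-x^{(0)}-x^{(1)}\big)\big\|
=\big\|\sum_{j,l}\big(f-f(\lambda_j^{(l)})\big)\,e_j^{(l)}\big\|
\stackrel{k\to\infty}{\longrightarrow}0.
\end{equation}
\end{ex}

The lemma says that, up to a small error, a compact perturbation of one colour can be confined to a matrix block orthogonal to the rest of that colour. The projections are constructed as in the usual proof of the Weyl--von Neumann theorem; cf.\ \cite[Section~II.4]{Dav}.

\begin{lem}
Let $\phi\colon\C^k\to B(H)$ be a c.p.c.\ order zero map. There are finite rank projections $p_1,p_2,\dots$ such that each map $(1-p_n)\phi(\,\cdot\,)(1-p_n)$ has order zero, and such that
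\[
\big\|y-p_nyp_n-(1-p_n)\phi(z)(1-p_n)\big\|\stackrel{n\to\infty}{\longrightarrow}0
\]
whenever $z\in\C^k$ and $y\in\phi(z)+\K$.
\end{lem}

\begin{proof}
Write $\phi(z)=\sum_jz_ja_j$ and fix $n$. For $m=1,\dots,n$, let $q_{j,m}\in B(H)$ be the spectral projection of $a_j$ for the interval $(\frac{m-1}{n},\frac{m}{n}]$. Then $q_j:=\sum_mq_{j,m}$ is the range projection of $a_j$. As the $a_j$ are pairwise orthogonal, so are all the $q_{j,m}$. Let $V\subset H$ be the span of the first $n$ basis vectors, and let $p_n$ be the projection onto
\[
\textstyle
V+\sum_{j,m}q_{j,m}V.
\]
This finite-dimensional space is invariant under every $q_{j,m}$, so $p_n$ commutes with every $q_{j,m}$. Hence the operators $(1-p_n)a_j(1-p_n)$ lie in the pairwise orthogonal corners $q_jB(H)q_j$, which gives the first assertion.

Now let $y=\phi(z)+w$ with $w\in\K$. The operator to be estimated equals
\[
p_n\phi(z)(1-p_n)+(1-p_n)\phi(z)p_n+(w-p_nwp_n).
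\]
The first two terms each have norm at most $\|z\|/n$, because $\phi(z)$ is within $\|z\|/n$ of $\sum_{j,m}\frac{m}{n}z_jq_{j,m}$, which commutes with $p_n$. The last term tends to zero in norm, because $w$ is compact and $p_n\to1$ strongly.
\end{proof}

\begin{thm}[Brake--Winter]
The nuclear dimension of $\T$ is equal to one.
\end{thm}

\begin{proof}
Let $\mathcal{F}\subset\T$ be finite and let $\epsilon>0$. Fix $k$ in the example so large that the norm in \eqref{circle} is less than $\epsilon$ for all $x\in\mathcal{F}$.

Let $h_n$ be the diagonal operator with entries $\max\{0,1-m/n\}$, $m\in\N$, and put $c_n:=h_n^{1/2}$ and $s_n:=(1-h_n)^{1/2}$. Then $c_n$ and $1-s_n$ have finite rank, and $c_n^2+s_n^2=1$. The commutators $[c_n,S]$ and $[s_n,S]$ have norm at most $n^{-1/2}$, so $c_n$ and $s_n$ asymptotically commute with every element of $\T$. Moreover, $s_n\to0$ strongly, so $\|s_nws_n\|\to0$ for $w\in\K$, and therefore
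\begin{equation}
\label{tail}
\limsup_{n\to\infty}\|s_nys_n\|\le\|\pi(y)\|\quad\text{for all } y\in\T.
\end{equation}
Define completely positive maps $\theta_n\colon\T\to\T$ and $\rho_n\colon\C^k\to\T$ by
\[
\textstyle
\theta_n(x):=c_nxc_n+s_nx^{(0)}s_n,
\qquad
\rho_n(z):=\sum_{j=1}^k z_j\,(a_j^{(1)})^{1/2}\,s_n^2\,(a_j^{(1)})^{1/2}.
\]
The map $\theta_n$ is contractive, since $\theta_n(1)\le c_n^2+s_n^2=1$. The map $\rho_n$ is contractive and has order zero, since its coefficients are pairwise orthogonal positive contractions. For $x\in\mathcal{F}$ we have
\begin{align*}
x-\theta_n(x)-\rho_n\psi^{(1)}(x)
={}&\big(x-c_nxc_n-s_nxs_n\big)+\big(s_nx^{(1)}s_n-\rho_n\psi^{(1)}(x)\big)\\
&+s_n\big(x-x^{(0)}-x^{(1)}\big)s_n.
\end{align*}
The first two brackets tend to zero by asymptotic commutation. By \eqref{tail}, the last term eventually has norm less than $\epsilon$. So we may fix $n$ such that $\theta:=\theta_n$ and $\rho:=\rho_n$ satisfy
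\begin{equation}
\label{split}
\big\|x-\theta(x)-\rho\psi^{(1)}(x)\big\|<\epsilon\quad\text{for all } x\in\mathcal{F}.
\end{equation}

Since $c_n$ and $1-s_n$ have finite rank, $\theta(x)$ is a compact perturbation of $x^{(0)}=\phi^{(0)}(\psi^{(0)}(x))$. The lemma, applied to $\phi^{(0)}$, thus yields a finite rank projection $p$ such that $(1-p)\phi^{(0)}(\,\cdot\,)(1-p)$ has order zero and
\begin{equation}
\label{cut}
\big\|\theta(x)-p\theta(x)p-(1-p)x^{(0)}(1-p)\big\|<\epsilon\quad\text{for all } x\in\mathcal{F}.
\end{equation}
Take the finite-dimensional algebras $F^{(0)}:=p\K p\oplus\C^k$ and $F^{(1)}:=\C^k$, and set
\begin{align*}
\Psi^{(0)}(x)&:=\big(p\theta(x)p,\,\psi^{(0)}(x)\big), &
\Phi^{(0)}(y,z)&:=y+(1-p)\phi^{(0)}(z)(1-p),\\
\Psi^{(1)}(x)&:=\psi^{(1)}(x), &
\Phi^{(1)}(z)&:=\rho(z).
\end{align*}
Both $\Psi^{(l)}$ are c.p.c., and $\Phi^{(1)}$ is c.p.c.\ of order zero. The map $\Phi^{(0)}$ takes values in $\T$ because $p\in\K\subset\T$. It is c.p.c.\ of order zero on each of the two summands of $F^{(0)}$, and sends them into the orthogonal corners $p\T p$ and $(1-p)\T(1-p)$, so it is itself c.p.c.\ of order zero. Adding \eqref{split} and \eqref{cut} gives
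\[
\big\|x-\Phi^{(0)}\Psi^{(0)}(x)-\Phi^{(1)}\Psi^{(1)}(x)\big\|<2\epsilon\quad\text{for all } x\in\mathcal{F}.
\]
Thus $\T$ has nuclear dimension at most one.

Finally, suppose that the nuclear dimension were zero. Then there would be a finite-dimensional $F$, a c.p.c.\ map $\Psi\colon\T\to F$ and a c.p.c.\ order zero map $\Phi\colon F\to\T$ with $\|x-\Phi\Psi(x)\|<1$ for $x=1$ and for $x=\operatorname{Re}S$. Write $\Psi(\operatorname{Re}S)=\sum_ir_iq_i$, with real numbers $r_i$ and orthogonal projections $q_i$ summing to $1_F$. The nonnegative functions $f_i:=\pi\Phi(q_i)$ are pairwise orthogonal, and their sum dominates the strictly positive function $\pi\Phi\Psi(1)$. As $S^1$ is connected, only one $f_i$ is nonzero. Hence $\pi\Phi\Psi(\operatorname{Re}S)=\sum_ir_if_i$ does not change sign. This is impossible, since its distance from $\pi(\operatorname{Re}S)$, which takes both values $1$ and $-1$, is less than one.
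\end{proof}

\end{document}
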